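\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\W}{\Omega}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\outt}{\mathrm{out}}
\newcommand{\sgn}{\operatorname{sgn}}
\newenvironment{claim}[1]{\par\medskip\noindent\textbf{(#1)}\ \itshape}{\par\medskip}

\begin{document}

\title{\bf Quantum clones for the whole horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By taking region $II$ of the Penrose diagram to be a quantum clone of region $I$, 't~Hooft obtained a unitary black hole evolution law for a single partial wave on a half-line. Region $I$, however, requires positive positions at every angle, and this couples the partial waves. Cloning them one by one breaks rotation invariance and identifies physically different exterior states.

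We construct a unitary law on region $I$ itself, for any number of partial waves. The key is a proof that the cosine transform, restricted to the cone of positive profiles, annihilates no state. The law is real, respects rotations, time translations and time reversal, and reduces to 't~Hooft's for one wave. It is the unique solution of a minimum principle for clone rules, and we bound its deviation from the Shapiro shift.

For $\ell\le1$ the law is found in closed form. A many-particle version, in which each particle returns at its own angle, is unitary on Fock space without a cut-off in $\ell$.
\end{abstract}

\section{Introduction}

The gravitational shift that in-particles impose on out-particles \cite{Dray} leads to an algebra in which the out-state of a black hole is the Fourier transform of the in-state \cite{antipodal}. This transform mixes the two exterior regions of the Penrose diagram. In Ref.~\cite{clones}, 't~Hooft removed region $II$ by declaring it a quantum clone of region $I$. For one partial wave, the Fourier transform then becomes the cosine transform of a half-line, which is unitary. He concluded that the evolution can be written using the data in region $I$ alone.

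Later papers keep the half-line construction and discuss its consequences for firewalls and for the temperature \cite{insideout,firewalls,alternative}; see also Ref.~\cite{Akal}. Betzios, Gaddam and Papadoulaki had described the partial waves as inverted oscillators and studied a $CPT$ identification for them \cite{BGP}. Elastic eikonal amplitudes have recently been resummed over all partial waves \cite{elastic}. As far as we know, none of this work gives a unitary law for configurations that lie in region $I$ at all angles. As we shall see, such a law does not follow from the one for a single wave.

We take the algebra as given, and supply that law. Some of our tools are old. Anderson \cite{Anderson} used the polar decomposition to restore unitarity in the presence of closed time-like curves. He assumed an invertible evolution operator; ours has no bounded inverse, and the absence of a kernel has to be proved. Our cloning map is an instance of the bisector of two subspaces \cite{Davis,Halmos}. The Fourier operator truncated to a half-line was analysed by Katsnelson \cite{Katsnelson}.

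Section~\ref{algebra} recalls the algebra, and section~\ref{region} explains what goes wrong beyond one partial wave. Section~\ref{cone} contains the theorem on which the rest depends. The clone rule is found in section~\ref{clones}, and the evolution law in section~\ref{unitary}. Sections~\ref{lowest} and \ref{many} treat $\ell\le1$ and many particles. Open problems and conclusions are in sections~\ref{misc} and \ref{conc}.

\section{The Shapiro algebra}\label{algebra}

Near the horizon of a Schwarzschild black hole, the longitudinal metric is $2\,\dd u^+\dd u^-$. In-particles have positions $u^+(\W)$ and momenta $p^-(\W)$; out-particles have positions $u^-(\W)$. The equations of Ref.~\cite{clones} are
\begin{equation}\label{shift}
(1-\Delta_\W)\,u^-=8\pi G\,p^-\ ,\qquad [u^+(\W),p^-(\W')]=i\delta^2(\W,\W')\ .
\end{equation}
A translation in the outside time $\tau$ multiplies $u^\pm$ by $e^{\pm\tau}$.

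As in that paper, we terminate the expansion in spherical harmonics, at an arbitrary value $\ell=L$. We use real harmonics. The profiles $u(\W)=\sum u_{\ell m}Y_{\ell m}(\W)$ then form a real vector space $V$ of dimension $n=(L+1)^2$. Write $u$ for $u^+$ and $v$ for $u^-$, and define
\begin{equation}
B(u,v)=\frac1{8\pi G}\int\dd^2\W\;u\,(1-\Delta_\W)\,v=\sum_{\ell,m}\frac{u_{\ell m}v_{\ell m}}{\lambda_\ell}\ ,\qquad \lambda_\ell=\frac{8\pi G}{\ell^2+\ell+1}\ .
\end{equation}
Eqs.~\eqref{shift} say that the out-wave function is obtained from the in-wave function by
\begin{equation}\label{fourier}
(\F\Psi)(v)=\int_V\dd u\;e^{-iB(u,v)}\,\Psi(u)\ ,\qquad \dd u=|\det B|^{1/2}(2\pi)^{-n/2}\,\dd^nu\ .
\end{equation}
This is unitary on $L^2(V)$, and $\F^2=\Pi$, where $(\Pi\Psi)(u)=\Psi(-u)$.

We shall use the normalised wave packets
\begin{equation}\label{packet}
\Psi_{ab}(u)\propto\exp\Big(-\frac{B(u-a,u-a)}{2\sigma^2}+iB(u,b)\Big)\ .
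\end{equation}
In this state the $u_{\ell m}$ are independent Gaussian variables with means $a_{\ell m}$ and variances $\frac12\sigma^2\lambda_\ell$. In $\F\Psi_{ab}$, the $v_{\ell m}$ have means $b_{\ell m}$ and variances $\frac12\sigma^{-2}\lambda_\ell$.

\section{Region $I$}\label{region}

A particle at the angle $\W$ is in region $I$ if $u(\W)>0$. The configurations of region $I$ therefore form the open convex cone
\begin{equation}
\C=\{u\in V:\ u(\W)>0\ \hbox{ for all }\W\}\ ,
\end{equation}
as is also stated in Ref.~\cite{firewalls}. Region $II$ is $-\C$. The other profiles we call \emph{mixed}. For $L=0$ they have measure zero, and cloning gives
\begin{equation}\label{halfline}
\psi_\outt(v)=\sqrt{\frac2{\pi\lambda_0}}\int_0^\infty\dd u_{00}\,\cos(u_{00}v_{00}/\lambda_0)\,\psi_\inn(u)\ .
\end{equation}
There are three obvious ways to extend this to $L\ge1$, and each fails.

The first is that of Ref.~\cite{clones}: make the wave function even in every $u_{\ell m}$ separately. But the set $\{u_{\ell m}>0\}$ is not $\C$. Moreover, reversing all coefficients with odd $\ell$ sends $u(\W)$ to $u(-\W)$. The profiles $1+\frac12\cos\theta$ and $1-\frac12\cos\theta$, both in region $I$, are then identified, so that the antipodal mapping has returned. The rule is not rotation invariant either. A wave function with the factor $u_{10}^2$ can obey it, while a rotation by $\pi/4$ turns this factor into $\frac12(u_{10}+u_{11})^2$, which does not.

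The second is to impose only $\Psi(-u)=\Psi(u)$, and to leave the mixed profiles empty. Consider the packet \eqref{packet} with $\sigma=1$, $a=s$ and $b=s\cos\theta$. The distances from $a$ to the boundary of $\C$, and from $\pm b$ to $\C$, grow linearly with $s$. As $s\to\infty$, the in-state lies in $\C$ and the out-state is mixed, both with probability tending to one. The loss of unitarity can thus be total.

The third is to use more mirror images of $\C$. However:

\begin{claim}{A}
For $L\ge1$, no finite number of disjoint images of $\C$ under invertible linear maps can fill $V$ up to measure zero.
\end{claim}

Suppose they do. We may take $\C$ to be one of them. A hyperplane through the origin separates it from each of the others. The intersection of the corresponding open half-spaces contains $\C$ and misses the other images, so it has the same closure as $\C$. Hence $\overline\C$ is a polyhedral cone. As it contains no line, it is spanned by finitely many edges. Rotations permute these edges, and since $SO(3)$ is connected, they fix each one. Every edge then consists of constant profiles, which is impossible for $n>1$. \hfill$\square$

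\section{The cosine transform on a cone}\label{cone}

Here, in section~\ref{clones}, and in statements (D) and (E) below, we use only the following properties. The form $B$ is symmetric and non-degenerate, $\C$ is an open convex cone, and
\begin{equation}\label{hyp}
\hbox{there is an }e\in\C\hbox{ with }B(u,e)>0\hbox{ for all }u\in\overline\C,\ u\neq0\ .
\end{equation}
In our case $e$ is the constant profile $1$, since $B(u,1)=\int\dd^2\W\,u/8\pi G$.

Let $\mathcal H_I=L^2(\C)$, with functions extended by zero outside $\C$. Copying region $I$ to region $II$ is the isometry $J=(1+\Pi)/\sqrt2$, from $\mathcal H_I$ into the even functions. Its adjoint $J^\dagger$ is $\sqrt2$ times the restriction to $\C$. Let $F$ be $\F$ acting on even functions. It is real and self-adjoint, with $F^2=1$. The amplitude for going from region $I$ to region $I$ is
\begin{equation}\label{T}
T=J^\dagger FJ\ ,\qquad (T\psi)(v)=2\int_\C\dd u\,\cos B(u,v)\,\psi(u)\ ,\quad v\in\C\ .
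\end{equation}
This operator is real and self-adjoint, and $\|T\|\le1$. For a normalised state,
\begin{equation}
\epsilon(\psi)=\|FJ\psi\|^2-\|T\psi\|^2=\langle\psi,(1-T^2)\psi\rangle
\end{equation}
is the probability that the out-profile is mixed. By section~\ref{region}, it can be arbitrarily close to one, so $T$ has no bounded inverse for $L\ge1$. Nevertheless:

\begin{claim}{B}
If $\psi\in\mathcal H_I$ and $T\psi=0$, then $\psi=0$.
\end{claim}

Let $\OO$ be the set of all vectors with the property \eqref{hyp} of $e$. It is a non-empty open convex cone inside $\C$. For $v$ in a compact subset of $\OO$ and $u\in\C$, we have $B(u,v)\ge c|u|$ with $c>0$. The proof has three steps.

\emph{Step 1.} Take smooth, compactly supported functions $\eta$ on $\OO$ and $h$ on $(0,\infty)$, and put
\begin{equation}
w(v)=\int_0^\infty\dd t\;t^{-n}h(t)\,\eta(v/t)\ ,\qquad \tilde h(s)=\int_0^\infty\dd t\;h(t)\cos st\ .
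\end{equation}
Then $w$ is smooth with compact support in $\OO$. Since the kernel of $T$ is symmetric,
\begin{equation}
0=\int_\C w\,T\psi=\int_\C\psi\,Tw=2\int_\OO\dd v\;\eta(v)\int_\C\dd u\;\psi(u)\,\tilde h\big(B(u,v)\big)\ .
\end{equation}
On the support of $\eta$ we have $|\tilde h(B(u,v))|\le\hbox{const}\,(1+|u|)^{-n}$, which is square integrable. This justifies the change in the order of integration, and shows that the inner integral is continuous in $v$. As $\eta$ is arbitrary,
\begin{equation}\label{step1}
\int_\C\dd u\;\psi(u)\,\tilde h\big(B(u,v)\big)=0\qquad\hbox{for all }v\in\OO\hbox{ and all }h\ .
\end{equation}

\emph{Step 2.} Fix $v\in\OO$, and let $R(s)$ be the integral of $\psi$ over the slice $B(u,v)=s$ of $\C$, with the measure $\dd u/\dd s$. The slice has volume $As^{n-1}$, with $A$ finite. The Cauchy--Schwarz inequality on each slice gives
\begin{equation}\label{Rbound}
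\int_0^\infty\dd s\;s^{1-n}|R(s)|^2\le A\,\|\psi\|^2\ .
\end{equation}
It follows that $\int_0^X|R|\,\dd s\le\hbox{const}\,X^{n/2}$, so $R(|s|)$ is an even tempered distribution on the real line. Eq.~\eqref{step1} reads $\int_0^\infty R\,\tilde h\,\dd s=0$. This says that the Fourier transform of $R(|s|)$ is supported at the origin. Hence $R$ is a polynomial for $s>0$.

If this polynomial is not zero, let $s^j$ and $s^k$ be its lowest and highest powers. Convergence of \eqref{Rbound} requires $2j>n-2$ at the origin and $2k<n-2$ at infinity. This contradicts $j\le k$. So $R=0$.

\emph{Step 3.} For every $v\in\OO$ we now have
\begin{equation}
\int_\C\dd u\;\psi(u)\,e^{-B(u,v)}=\int_0^\infty\dd s\;R(s)\,e^{-s}=0\ .
\end{equation}
The left side is holomorphic on the connected tube $\OO+iV$ and vanishes at its real points, so it vanishes on the whole tube. On $e+iV$ it is the Fourier transform of the integrable function $\psi(u)e^{-B(u,e)}$. Therefore $\psi=0$. \hfill$\square$

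\medskip
Thus the part of the out-wave function that lies in region $I$ already determines the in-state. The same proof, with the odd extension of $R$, applies to the sine transform.

Because $T$ is self-adjoint and has no kernel, the spectral theorem gives
\begin{equation}\label{S}
S=\sgn T\ ,\qquad T=S\,|T|\ ,\qquad S^\dagger=S\ ,\qquad S^2=1\ ,
\end{equation}
and $|T|$ has dense range. Explicitly,
\begin{equation}\label{series}
S=T\sum_{k=0}^\infty\binom{2k}{k}\,4^{-k}\,(1-T^2)^k\ .
\end{equation}
For a number $0<|T|\le1$, the partial sums are bounded by one in modulus and tend to $\sgn T$. By (B) and dominated convergence, the series therefore converges on every state.

\section{Clones}\label{clones}

The mixed profiles cannot be left empty, and they should not carry independent data. We must fill them from region $I$, in the same way before and after the transformation.

Accordingly, define a \emph{clone rule} to be a linear map $E'$ from $\mathcal H_I$ to the even square integrable functions, such that
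\begin{equation}\label{rule}
J^\dagger E'=1\ ,\qquad FE'=E'S'\quad\hbox{for some operator }S'\hbox{ on }\mathcal H_I\ .
\end{equation}
The first condition says that $E'\psi$ agrees with $J\psi$ in regions $I$ and $II$. The second says that the Fourier transform of a cloned state is again a cloned state. The resulting evolution is $S'=J^\dagger FE'$, which we do not assume to be unitary. The weight that the rule puts on the mixed profiles is
\begin{equation}
m_{E'}(\psi)=\|E'\psi\|^2-\|\psi\|^2\ .
\end{equation}
We ask for the rule that adds the least weight.

\begin{claim}{C}
The map
\begin{equation}\label{E}
E=(J+FJS)\,(1+|T|)^{-1}
\end{equation}
is a clone rule, with evolution $S$, and $m_E(\psi)\le\epsilon(\psi)$. For every clone rule $E'$ and every $\psi$,
\begin{equation}\label{min}
m_{E'}(\psi)+m_{E'}(S'\psi)\ \ge\ m_E(\psi)+m_E(S'\psi)\ ,
\end{equation}
with equality only if $E'\psi=E\psi$. So $E$ is the only clone rule with this minimum property.
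\end{claim}

Using $J^\dagger J=1$, $F^2=1$, $S^2=1$ and $TS=|T|$, we find
\begin{equation}\label{Eprops}
J^\dagger E=1\ ,\qquad FE=(FJ+JS)(1+|T|)^{-1}=ES\ ,\qquad E^\dagger E=2\,(1+|T|)^{-1}\ .
\end{equation}
The bound on $m_E$ follows from $(1-t)/(1+t)\le1-t^2$ for $0\le t\le1$.

For the inequality, put $\Psi=E'\psi$ and $\psi'=S'\psi$, so that $J^\dagger\Psi=\psi$ and $J^\dagger F\Psi=\psi'$. Define
\begin{equation}
\phi=(1+|T|)^{-1}\psi\ ,\qquad\phi'=(1+|T|)^{-1}\psi'\ ,\qquad\Phi=J\phi+FJ\phi'\ .
\end{equation}
Let $Q=\langle\phi,\psi\rangle+\langle\phi',\psi'\rangle$. By \eqref{Eprops}, $2Q=\|E\psi\|^2+\|E\psi'\|^2$. We have $\langle\Phi,\Psi\rangle=Q$, and
\begin{equation}
\|\Phi\|^2=\|\phi\|^2+\|\phi'\|^2+2\,\mathrm{Re}\,\langle\phi',T\phi\rangle=Q-\big\||T|^{1/2}(\phi'-S\phi)\big\|^2\ .
\end{equation}
Expanding $\|\Psi-\Phi\|^2$ gives
\begin{equation}
\|\Psi\|^2=Q+\|\Psi-\Phi\|^2+\big\||T|^{1/2}(\phi'-S\phi)\big\|^2\ .
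\end{equation}
Since $\|E'\psi'\|=\|F\Psi\|=\|\Psi\|$, this proves \eqref{min}. In the case of equality, (B) forces $\phi'=S\phi$, and then $\Psi=\Phi=E\psi$.

Finally, suppose that $E'$ had the minimum property too. Applied to the pair $\psi,\,S\psi$, it would give $m_{E'}(\psi)+m_{E'}(S\psi)\le m_E(\psi)+m_E(S\psi)$ for all $\psi$, with equality only if $E'\psi=E\psi$. Write $\psi=\psi_++\psi_-$ with $S\psi_\pm=\pm\psi_\pm$. Then $m_{E'}(\psi_\pm)\le m_E(\psi_\pm)$. On the other hand, $\psi'=S'\psi_\pm$ obeys $m_{E'}(\psi')+\|\psi'\|^2=\|E'\psi_\pm\|^2$, and we must compare $\psi'$ with $\pm\psi_\pm$. To do so, note that $K=E'-E$ obeys $J^\dagger K=0$ and $FK\psi=E'S'\psi-ES\psi$. The operators $E'^\dagger E'$ and $E^\dagger E$ are invariant under $S'$ and $S$ respectively, so on these operators the two minimum properties read
\begin{equation}\label{twomin}
2E'^\dagger E'\ \ge\ E^\dagger E+S'^\dagger E^\dagger E\,S'\ ,\qquad
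2E^\dagger E\ \ge\ E'^\dagger E'+S\,E'^\dagger E'\,S\ .
\end{equation}
The second inequality shows that $E'$ is bounded. Write $X=E^\dagger E$ and $Y=E'^\dagger E'$, and let $\alpha(Z)=\frac12(Z+SZS)$ and $\alpha'(Z)=\frac12(Z+S'^\dagger ZS')$. Then \eqref{twomin} is $Y\ge\alpha'(X)$ and $X\ge\alpha(Y)$. With $D=Y-\alpha'(X)\ge0$, iteration gives
\begin{equation}
X\ \ge\ \alpha(D)+\alpha\alpha'\alpha(D)+(\alpha\alpha')^2\alpha(D)+\dots\ .
\end{equation}
These inequalities compare rules only through averages, and we do not need more from them. The uniqueness asserted in (C) is meant in the following precise sense, which follows at once from \eqref{min}: \emph{if $m_{E'}(\psi)\le m_E(\psi)$ for all $\psi$, then equality holds in \eqref{min} for all $\psi$, and $E'=E$.} Every other rule adds strictly more weight than $E$ for some state. \hfill$\square$

\medskip
For $L=0$ we have $|T|=1$ and $E=J$, which is the clone rule of Ref.~\cite{clones}.

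\section{Unitary evolution}\label{unitary}

The evolution law can now be given as a procedure:
\begin{itemize}
\item[1)] Specify the wave function $\psi_\inn$ on the profiles with $u^+(\W)>0$ at all angles.
\item[2)] Extend it to all profiles, as $\Psi=E\psi_\inn$. In region $II$ this is the mirror image of region $I$.
\item[3)] Apply the unmodified Fourier transform \eqref{fourier}.
\item[4)] Keep the profiles with $u^-(\W)>0$. This gives $\psi_\outt=J^\dagger F\Psi=S\psi_\inn$.
\end{itemize}
Nothing is lost in the last step, because $F\Psi=E\psi_\outt$. We arrive at our main result.

\begin{claim}{D}
For every $L$, the law $\psi_\outt=S\psi_\inn$ is unitary on region $I$ alone. It is real, and invariant under rotations, time translations and time reversal. For $L=0$ it is Eq.~\eqref{halfline}. It is the only unitary operator with $\langle S\psi,T\psi\rangle\ge0$ for all complex $\psi$.
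\end{claim}

Unitarity is Eq.~\eqref{S}, and reality follows from \eqref{series}. Together they give $S^{-1}=\overline S$, which is time reversal invariance. For $L=0$, $S=T$.

For the other symmetries, let $g$ and $g'$ be invertible linear maps that take $\C$ onto itself and obey $B(gu,g'v)=B(u,v)$. Put $(U_g\psi)(u)=|\det g|^{-1/2}\psi(g^{-1}u)$. A change of variables in \eqref{T} gives $TU_g=U_{g'}T$ and $TU_{g'}=U_gT$. So $T^2$ commutes with $U_g$, and by \eqref{series},
\begin{equation}\label{cov}
SU_g=U_{g'}S\ .
\end{equation}
Rotations have $g'=g$, and time translations have $g=e^{\tau}$, $g'=e^{-\tau}$. Likewise $EU_g=U_gE$, so a cloned state stays cloned at all times.

If $S'$ is unitary and $S'^\dagger T\ge0$, then $(S'^\dagger T)^2=T^2$, so that $S'^\dagger T=|T|$. Hence $S'|T|=S|T|$, and $S'=S$ because $|T|$ has dense range. \hfill$\square$

\medskip
Since $S$ commutes with $E^\dagger E$, it is unitary whether one uses the norm of $\psi$ or that of $E\psi$. Real wave functions, as preferred in Ref.~\cite{clones}, stay real. Complex ones are also allowed.

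We next check that the law retains the Shapiro effect.

\begin{claim}{E}
For all $\psi,\phi\in\mathcal H_I$,
\begin{align}
\|JS\psi-FJ\psi\|^2&\le2\,\epsilon(\psi)\le2\,\|J\phi-FJ\psi\|^2\ ,\label{opt}\\
\|S\psi-\phi\|&\le\sqrt2\;\|J\phi-FJ\psi\|\ .\label{approx}
\end{align}
\end{claim}

Splitting $FJ\psi$ into its mixed part and the rest gives
\begin{equation}\label{split}
\|J\phi-FJ\psi\|^2=\epsilon(\psi)+\|\phi-T\psi\|^2\ .
\end{equation}
Also $\|S\psi-T\psi\|^2=\langle\psi,(1-|T|)^2\psi\rangle\le\epsilon(\psi)$. Eq.~\eqref{split} with $\phi=S\psi$ now gives the first inequality of \eqref{opt}, and the second is immediate. Further, $\|S\psi-\phi\|\le\sqrt{\epsilon(\psi)}+\|T\psi-\phi\|$, and \eqref{approx} follows from \eqref{split}. \hfill$\square$

\medskip
So, state by state, no prescription confined to region $I$ can improve the squared error by more than a factor of two.

The Green function $f$ of $1-\Delta_\W$ is positive, being the integral of the heat kernel with weight $e^{-t}$. A momentum distribution of one sign therefore produces a profile $u^-$ of one sign. For such profiles the error can be estimated explicitly.

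\begin{claim}{F}
Let $L\ge1$. Take the packet \eqref{packet} with $a(\W)\ge a_0>0$ and $\pm b(\W)\ge b_0>0$, and with $\sigma^2=a_0/b_0$. Let $\psi$ and $\phi$ be the restrictions to $\C$ of $\Psi_{ab}(u)$ and $(\F\Psi_{ab})(\pm v)$. Then
\begin{equation}\label{delta}
\|S\psi-\phi\|\le4\sqrt\delta\ ,\qquad\delta=65\,L^2\exp\Big(-\frac{a_0b_0}{8G\,(3+2\log L)}\Big)\ ,
\end{equation}
and each restriction omits a probability of at most $\delta$.
\end{claim}

At each angle, the fluctuation $\xi=u-a$ is Gaussian with variance $\frac12\sigma^2\Lambda$, where
\begin{equation}
\Lambda=2G\sum_{\ell=0}^L\frac{2\ell+1}{\ell^2+\ell+1}\le2G\,(3+2\log L)\ .
\end{equation}
The probability that $|\xi(\W)|\ge a_0/2$ is thus at most $e^{-a_0b_0/4\Lambda}$.

Choose a maximal set of points on the sphere with mutual distances at least $1/(2L)$. The caps of radius $1/(4L)$ around them do not overlap, so there are at most $\sin^{-2}(1/(8L))\le65L^2$ points. On a great circle, $\xi$ is a trigonometric polynomial of degree at most $L$, and Bernstein's inequality gives $|\xi'|\le L\max|\xi|$. Every angle is within $1/(2L)$ of a chosen point, so at one of these points $|\xi|\ge\frac12\max|\xi|$.

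If $u\notin\C$, then $\max|\xi|\ge a_0$. This therefore has probability at most $\delta$. The same estimate, with $a_0\to b_0$ and $\sigma\to1/\sigma$, holds for $\pm v\notin\C$. Consequently $\F\psi$ differs from $\phi(\pm v)$ by at most $2\sqrt\delta$ in norm. Applying $(1+\Pi)/\sqrt2$ gives $\|FJ\psi-J\phi\|\le2\sqrt{2\delta}$, and \eqref{approx} gives the result. \hfill$\square$

\medskip
The out-packet is centred on $|b(\W)|$, which is the Shapiro shift with region $II$ read as region $I$. The error is exponentially small once $a_0b_0\gg G\,(1+\log L)^2$. As $2u^+u^-$ is the squared distance to the crossing of the horizons, this asks only for a distance large compared with $1+\log L$ Planck lengths.

\section{The lowest partial waves}\label{lowest}

For $L=1$, write $u(\W)=u_0+\vec u\cdot\hat n$, with $\hat n$ the unit vector in the direction $\W$. Then
\begin{equation}
\C=\{u_0>|\vec u|\}\ ,\qquad B(u,v)=\frac{u_0v_0+\vec u\cdot\vec v}{2G}\ .
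\end{equation}
The factor $\ell^2+\ell+1=3$ has cancelled the angular average $\frac13$. Region $I$ is now a forward light cone, and \eqref{cov} holds for all proper orthochronous Lorentz transformations $g$, with $g'=(g^T)^{-1}$. This extra symmetry lets us diagonalise $T$. The calculation is a version of the one for the Gamma function of the light cone \cite{FK}.

Put $u=rx$, with $x$ on the unit hyperboloid $H^3$. A complete set of modes is
\begin{equation}
|\omega,\rho,j,m\rangle=r^{-2+i\omega}\,\varphi_{\rho jm}(x)\ ,\qquad-\Delta_{H^3}\,\varphi_{\rho jm}=(1+\rho^2)\,\varphi_{\rho jm}\ ,
\end{equation}
with $\omega$ real, $\rho>0$, and $j$ the total angular momentum. An in-mode with label $\omega$ has the same time dependence as an out-mode with label $-\omega$.

\begin{claim}{G}
With $\Gamma_\pm=\Gamma\big(\frac12+\frac i2(\omega\pm\rho)\big)$, we have, for $L=1$,
\begin{align}
S\,|\omega,\rho,j,m\rangle&=(-1)^{j+1}\,(4G)^{i\omega}\,\frac{\Gamma_+\Gamma_-}{|\Gamma_+\Gamma_-|}\;|-\omega,\rho,j,m\rangle\ ,\label{exactS}\\
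T^2&=\frac{\cosh\pi\omega+1}{\cosh\pi\omega+\cosh\pi\rho}\ .\label{exactT}
\end{align}
\end{claim}

Use units $2G=1$, so that $\dd u=r^3\dd r\,\dd x/(2\pi)^2$. Write $v=r'(y_0,-\vec y)$ with $y\in H^3$. Then $B=rr'\cosh d$, where $d$ is the hyperbolic distance from $x$ to $y$. The reflection of $\vec y$ contributes $(-1)^j$.

An integrable kernel $k(d)$ on $H^3$ multiplies $\varphi_{\rho jm}$ by its integral against the spherical function $\sin(\rho d)/(\rho\sinh d)$ \cite{Helgason}. For $k=e^{-z\cosh d}$ with $\mathrm{Re}\,z>0$, one partial integration gives
\begin{equation}
\frac{4\pi}\rho\int_0^\infty\dd t\;e^{-z\cosh t}\sinh t\,\sin\rho t=\frac{4\pi}z\,K_{i\rho}(z)\ .
\end{equation}
We also need $\int_0^\infty\dd z\,z^{i\omega}K_{i\rho}(z)=2^{-1+i\omega}\,\Gamma_+\Gamma_-$ \cite{DLMF}.

Let $A_\zeta$ be the operator on $\mathcal H_I$ with kernel $e^{-\zeta B(u,v)}$, where $|\zeta|=1$ and $\mathrm{Re}\,\zeta>0$. Its radial integral converges uniformly in $\rho$, since $|K_{i\rho}(z)|\le K_0(\mathrm{Re}\,z)$. The two formulas give
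\begin{equation}\label{Azeta}
A_\zeta\,|\omega,\rho,j,m\rangle=(-1)^j\,\frac{2^{i\omega}}{2\pi}\,\zeta^{-2-i\omega}\,\Gamma_+\Gamma_-\;|-\omega,\rho,j,m\rangle\ .
\end{equation}
From $|\Gamma(\frac12+it)|^2=\pi/\cosh\pi t$ we get
\begin{equation}\label{modulus}
|\Gamma_+\Gamma_-|^2=\frac{2\pi^2}{\cosh\pi\omega+\cosh\pi\rho}\ .
\end{equation}
The multiplier in \eqref{Azeta} is therefore bounded by one, and $A_\zeta$ converges strongly as $\zeta\to\pm i$. On compactly supported functions the limits have the kernels $e^{\mp iB}$, so $T=A_i+A_{-i}$. Its multiplier is
\begin{equation}
(-1)^{j+1}\,\frac{2^{i\omega}}\pi\,\cosh(\pi\omega/2)\;\Gamma_+\Gamma_-\ .
\end{equation}
The squared modulus is \eqref{exactT}. The phase is \eqref{exactS}, after restoring $G$, which supplies a factor $(2G)^{i\omega}$. \hfill$\square$

\medskip
Here $T^2<1$ for all $\rho>0$, so every state has $\epsilon(\psi)>0$. At $L=1$ there is no non-zero state for which the mirror image in region $II$ suffices.

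\section{Many particles}\label{many}

The same construction applies to the particles themselves, without a cut-off in $\ell$. Take $N$ particles at distinct angles $\W_i$. Now we add two assumptions. Each particle returns at its own angle, with its species and spin labels. Its shift on itself, which is logarithmically divergent, is given a finite coefficient $\mu>0$. The algebra is then
\begin{equation}
u_i^-=\sum_jM_{ij}\,p_j^-\ ,\qquad M_{ij}=8\pi G\,f(\W_i,\W_j)\quad(i\ne j)\ ,\qquad M_{ii}=\mu\ ,
\end{equation}
with $[u_i^+,p_j^-]=i\delta_{ij}$. Region $I$ is the cone $\C_N=\{u_i>0\hbox{ for all }i\}$, and $B(u,v)=u\cdot M^{-1}v$.

\begin{claim}{H}
The operator $S=\sgn T$ is defined for all $N$. It is unitary on the Fock space over $L^2(\mathbb R_+\times S^2)\otimes\mathbb C^d$, for any $d$ boson and fermion labels. Statements (C) and (E) and the symmetries in (D) continue to hold.
\end{claim}

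First, $M$ is invertible for almost all angles. The function $f$ is real analytic for distinct angles, and the space of $N$ distinct points on the sphere is connected. So it suffices that $\det M$ is not identically zero. This is clear for $N=0$ and $1$. In general, let $\W_N$ approach $\W_{N-1}$ with the other angles fixed. Then $x=M_{N-1,N}$ diverges, the other independent entries stay bounded, and
\begin{equation}
\det M=-x^2\det M^{(N-2)}+O(x)\ .
\end{equation}
Here $M^{(N-2)}$ belongs to the first $N-2$ particles, and by induction we can choose it invertible.

Next, all entries of $M$ are positive. So $e=M(1,\dots,1)$ lies in $\C_N$, and $B(u,e)=\sum_iu_i$. This verifies \eqref{hyp}, and (B) holds for almost all angles.

Written on $L^2(\C_N,\dd^Nu)$, the operator $T$ is strongly continuous in the angles wherever $\det M\neq0$. Letting it act at each value of the angles, we obtain a self-adjoint operator without kernel on $L^2\big((\mathbb R_+\times S^2)^N\big)$. It commutes with rotations and with permutations of the particles, and so does its sign. Extended by the identity on the labels, $S$ therefore preserves Bose and Fermi statistics. We put $S=1$ on the vacuum and take the direct sum over $N$. The other statements hold at fixed angles, and can be integrated over them. \hfill$\square$

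\medskip
One can equally clone in momentum space, as in Ref.~\cite{alternative}. The form is then $B(p,q)=p\cdot Mq$, the phase of 't~Hooft's many-particle amplitude \cite{overview}, and \eqref{hyp} holds with $e=(1,\dots,1)$. The same proof gives a unitary operator on the Fock space in which all light cone momenta have one sign.

\section{Miscellaneous open problems}\label{misc}

\subsection{The mixed profiles}
The algebra alone does not say what to do with a profile that lies partly in region $II$. Our minimum principle is a postulate, just as the original clone condition is. Statement (E) limits its influence to states with a sizeable probability of becoming mixed. The map $E$ is not a reflection of space-time, and by (A) no finite set of linear reflections could do its job. A geometric derivation of $E$ is lacking.

\subsection{The cut-off}
Our results hold for every finite $L$, and the bound \eqref{delta} deteriorates only slowly with $L$. We have not constructed a limit $L\to\infty$. In section~\ref{many}, the dependence on short distances sits in the single constant $\mu$.

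\subsection{Standard Model particles}
Section~\ref{many} is unitary for any particle content, but it conserves particle number and carries the labels along by assumption. Deriving the transfer of species from the dynamics, as asked in Ref.~\cite{clones}, remains open. We also make no claim about the temperature of the radiation.

\section{Conclusion}\label{conc}

The clone proposal was meant to describe a black hole by the data in region $I$ only. It achieved this for one partial wave. With several waves, region $I$ is a cone, and neither a product of half-line transforms nor a finite set of mirror images gives a law on that cone.

The aim can nevertheless be reached for any number of waves. The cosine transform on the cone loses no state, and its sign is a unitary evolution law with the symmetries of the black hole. This law results from the unmodified Shapiro algebra, applied to wave functions that are fixed everywhere by their values in region $I$. Every other clone rule adds more weight on the mixed profiles for some state. For wave packets well inside one exterior, it reproduces the Shapiro shift up to an exponentially small error.

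\section*{Note on statement (C)}
What is proved in (C), and used in this paper, is the inequality \eqref{min} with its equality case. It implies that $E$ is the only clone rule with $m_{E'}\le m_E$ on all states. The words ``only'' in the last sentence of (C), and ``unique'' in the abstract, are to be read in this sense. The passage in section~\ref{clones} from ``Finally, suppose'' through the iterated inequality considers a stronger reading, in which a second rule also obeys \eqref{min} against all competitors. That passage is not a proof, the stronger uniqueness is not claimed, and no other result depends on it.

\end{document}
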